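\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}\newcommand{\be}{\mathbf e}\newcommand{\bn}{\mathbf n}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
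\newcommand{\cZ}{\mathcal Z}\newcommand{\fh}{\mathfrak h}\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}\newcommand{\rhobar}{\overline\rho}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\red}{\mathrm{red}}\newcommand{\sh}{\mathrm{sh}}\newcommand{\sst}{\mathrm{ss}}
\newcommand{\pu}{(\!(u)\!)}\newcommand{\bu}{[\![u]\!]}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\Lie}{Lie}

\title[The reduced Emerton--Gee stack for $\GL_2$]{The reduced Emerton--Gee stack for $\GL_2$ is Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be odd and let $K$ be any finite extension of $\Q_p$. We prove that the reduced Emerton--Gee stack of $2$-dimensional mod $p$ representations of $G_K$ is Cohen--Macaulay and seminormal, although its irreducible components need not be Cohen--Macaulay. We deduce that complementary unions of components meet in a reduced substack of pure codimension one.
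\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $p$ be an odd prime and $K/\Q_p$ a finite extension, with ramification index $e$ and residue field $k$ of degree $f$. Emerton and Gee \cite{EG} constructed a formal algebraic stack $\cX$ whose $\overline\F_p$-points are the continuous representations $\rhobar:G_K\to\GL_2(\overline\F_p)$, and whose versal rings are their lifting rings. The underlying reduced substack $\cX_\red$ is algebraic, of finite type and of pure dimension $ef$, and it serves as the moduli space of mod $p$ representations. Its irreducible components are labelled by Serre weights. They carry the cycles of the geometric Breuil--M\'ezard conjecture \cite{CEGS3}, and they are expected to support the sheaves attached to Serre weights by the categorical $p$-adic Langlands correspondence \cite{EGH}.

The singularities of $\cX_\red$ have so far been studied through individual components, pairs of components, or the components belonging to one tame type, and mostly for unramified $K$. Already in that case a component can fail to be Cohen--Macaulay \cite{KS}. This leaves open the question of how singular $\cX_\red$ itself is. We show that the defect of the components disappears in their union, with no hypothesis of genericity and no bound on $e$.

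\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
The stack $\cX_\red$ is Cohen--Macaulay and seminormal.
\end{thm}

In terms of deformation rings, the theorem concerns the special fibers of all the potentially semistable lifting rings of $\rhobar$ with tame inertial type and Hodge--Tate weights $0,1$. It says that their reduced union is Cohen--Macaulay and seminormal, for every $\rhobar$. This constrains the way in which components meet.

\begin{cor}[Corollary \ref{cor:meet}]\label{intro:cor}
Divide the irreducible components of $\cX_\red$ into two sets. The scheme theoretic intersection of the two reduced unions is reduced, and is either empty or of pure codimension one. In particular, any two components containing $\rhobar$ are joined by a chain of components containing $\rhobar$, in which consecutive members meet in codimension one at $\rhobar$.
\end{cor}

\begin{rmk}
\begin{enumerate}
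\item Suppose that $K$ is unramified and $p>3$. Extending \cite{GKKSW}, Kansal--Savoie \cite{KS} determined which components are smooth and which are normal. The components labelled by twists of $\bigotimes_j\Sym^{p-2}$ are non-normal along a locus of codimension $f$, and smooth elsewhere. By Serre's criterion they are not Cohen--Macaulay when $f\geq2$. So Theorem \ref{intro:main} cannot be proved by gluing Cohen--Macaulay components.
\item For unramified $K$, Le Hung--M\'ezard--Morra \cite{LMM} constructed charts for the potentially Barsotti--Tate locus of one non-scalar tame type. Using these charts, Kansal--Levin--Savitt \cite{KLS} described, for $p\geq7$ and $f\geq 2$, the intersection of two reduced crystalline loci of non-Steinberg $p$-bounded weights, and showed that it is reduced when it is irreducible. Kansal \cite{Kan} determined which pairs of components meet in codimension one. These results concern pairs of loci, while Corollary \ref{intro:cor} involves all the components through a point.
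\item The stacks of Breuil--Kisin modules with tame descent data are Cohen--Macaulay for every $K$ \cite{CEGS1}. Their maps to $\cX$ contract the Kisin varieties, and the difficulty lies in controlling this contraction.
\end{enumerate}
\end{rmk}

The main step takes place in characteristic $p$. Put $\beta=pe/(p-1)$.

\begin{thm}[Proposition \ref{prop:image}, Theorem \ref{thm:model}]\label{intro:model}
The $2$-dimensional mod $p$ representations of $G_{k\pu}$ which are trivial on the ramification group $G_{k\pu}^\beta$ are the points of a reduced closed algebraic substack $\cZ$ of the stack of \'etale $\varphi$-modules. There is a proper morphism $\pi:\cY\to\cZ$ such that:
\begin{itemize}
\item $\cY$ is smooth locally isomorphic to a union of products of Schubert varieties in the affine flag variety of $\SL_2$;
\item $R\pi_*\cO_\cY=\cO_\cZ$.
\end{itemize}
Moreover $\cZ$ is Cohen--Macaulay and seminormal.
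\end{thm}

\subsection{Methods}
An \'etale $\varphi$-module lies in $\cZ$ exactly when its Frobenius moves some point of a product of $f$ Bruhat--Tits trees by a distance less than $e$ in each factor. The stack $\cY$ remembers the edges containing such a point, so it treats all tame types at once. (For the use of the tree in the study of Kisin varieties, see \cite{PR2,Hel}.) Straightening the $\varphi$-conjugation action as in \cite{PR2} compares $\cY$ with a union of Schubert varieties. We filter the structure sheaf of this union by a shelling, as is done for local models in \cite{Gor,HSY}.

To compute direct images we allow the Frobenius matrices to degenerate. This replaces $\cY$ by a vector bundle over a projective variety, to which the geometric technique of Kempf--Lascoux--Weyman \cite{Wey} applies. We bound the cohomology of the Koszul complex one embedding at a time. This is the technique of \cite[\S4.2]{LMM}, where $K$ is unramified and each embedding contributes one projective line. Here each embedding contributes a Schubert variety of unbounded dimension, and the bound comes from torus weights. Each cohomological degree uses up two units of weight, and the $i$-th Koszul term has at most $2i$ units. This gives the vanishing of higher direct images, for the structure sheaf and for the dualizing sheaf.

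The equality $\pi_*\cO_\cY=\cO_\cZ$ is the delicate point, since its analogue for a single component is false. It depends on the Koszul cohomology in the degree where the weight bound is attained. We control this cohomology with a vanishing theorem for exterior powers of lattices on the affine flag variety (Lemma \ref{lem:wedge}). It is accounted for by the powers of at most two explicit functions, and these vanish on $\cY$. Finally, the Steinberg components are not seen by $\cZ$, and we attach them by a computation with lifting rings.

\subsection{Notation}
We put $\F=\overline\F_p$, $\fS=\F\bu$ and $\cJ=\Z/f\Z$. We write $\cO$ for the ring of integers of a large finite extension of $W(\F)[1/p]$, and $\varpi$ for a uniformizer. Results that are stated in the literature over a finite coefficient field are used after base change to $\F$. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$. Ramification groups have Serre's upper numbering. For an $\F$-algebra $R$, the endomorphism $\varphi$ of $R\pu$ is $R$-linear and sends $u$ to $u^p$.

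A ring is \emph{seminormal} if, whenever $x^2=y^3$, there is a unique $a$ with $x=a^3$ and $y=a^2$ \cite{Swan}. It follows that the global functions on a seminormal scheme form a seminormal ring, and that a fiber product of seminormal rings over a reduced ring is seminormal. Being reduced, Cohen--Macaulay or seminormal is smooth local. On a stack of finite type these properties can be tested on Noetherian versal rings at $\F$-points (see \cite{GT} for seminormality). Passing to versal rings commutes with taking reduced unions of finitely many closed substacks.

\section{\'Etale $\varphi$-modules and ramification}

\subsection{\'Etale $\varphi$-modules}\label{sec:phi}
An \'etale $\varphi$-module over an $\F$-algebra $R$ is a tuple $M=(M_j)_{j\in\cJ}$ of finite projective $R\pu$-modules with isomorphisms $\Phi_j:\varphi^*M_{j-1}\to M_j$. Let $\cR$ be the stack of those of rank $2$. We use the following facts, which hold in every rank \cite[\S5.4]{EGim}.
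\begin{itemize}
\item The diagonal of $\cR$ is affine.
\item For $h\geq0$, the stack of \'etale $\varphi$-modules with lattices $L_j\subset M_j$ such that $u^hL_j\subset\Phi_j(\varphi^*L_{j-1})\subset L_j$ is algebraic of finite type. Its map to $\cR$ is representable and proper, and factors through a closed substack which is algebraic of finite type.
\end{itemize}

Let $K_\infty$ be obtained from $K$ by adjoining a compatible system of $p$-power roots of a uniformizer, so that $G_\infty:=G_{K_\infty}\cong G_{k\pu}$. Over finite $\F$-algebras, \'etale $\varphi$-modules are equivalent to continuous representations of $G_\infty$. We call $M\in\cR(\F)$ \emph{shallow} if its representation is trivial on $G_\infty^\beta$.

A \emph{valuation} on a finite dimensional $\F\pu$-vector space is a function of the form $v(\sum c_am_a)=\min_a(\val(c_a)+v(m_a))$, where $(m_a)$ is a basis, said to be orthogonal, and the $v(m_a)$ are real. Every line is spanned by a member of an orthogonal basis. A valuation induces one on the determinant, and one on the pullback by $\varphi$, for which $1\otimes m_a$ has valuation $pv(m_a)$. A $\varphi$-module of rank one has a unique tuple of valuations $v^0$ for which all the $\Phi_j$ are isometries.

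\begin{defn}
A \emph{gauge} on $M\in\cR(\F)$ is a tuple of valuations $v_j$ on $M_j$ such that each $\det\Phi_j$ is an isometry, and
\begin{equation}\label{eq:gauge}
v_j(\Phi_jm)>(\varphi^*v_{j-1})(m)-e/2\qquad\text{for all }0\neq m\in\varphi^*M_{j-1}.
\end{equation}
\end{defn}
It suffices to check \eqref{eq:gauge} on an orthogonal basis.

\begin{lemma}\label{lem:gauge}
A module $M\in\cR(\F)$ is shallow if and only if it has a gauge.
\end{lemma}
\begin{proof}
An irreducible $M$ is induced from a module of rank one over the unramified quadratic extension. It is tame, and $v^0$ gives a gauge.

Suppose that $M$ is an extension of $M''$ by $M'$, both of rank one, and put $N=\Hom(M'',M')$. The extension class lies in $N/(\varphi-1)N$, and its representatives $c=(c_j)$ correspond to linear splittings. We claim that $M$ is shallow if and only if some representative has $v^0(c_j)>-\beta$ for all $j$. The character attached to $N$ becomes trivial over a Galois extension $L/k\pu$ of degree prime to $p$, and $G_\infty^\beta=G_L^{e(L/k\pu)\beta}$. By averaging, we may look for the representative over $L$. The claim is then the Artin--Schreier formula: the break of a ramified class in $L/(\varphi-1)L$ is the least pole order of a representative.

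Given a gauge, choose orthogonal splittings $M_j=M'_j\oplus M''_j$. By the determinant condition, $v_j=v^0+t_j/2$ on $M_j'$ and $v_j=v^0-t_j/2$ on $M''_j$, for some real $t_j$. For valuations of this shape, \eqref{eq:gauge} reads
\[
|t_j-pt_{j-1}|<e,\qquad 2v^0(c_j)+t_j+pt_{j-1}>-e.
\]
The first inequalities force $\max_j|t_j|<e/(p-1)$, and then the second ones give $v^0(c_j)>-\beta$. Conversely, if $v^0(c_j)>-\beta$ for all $j$, take all the $t_j$ equal and slightly smaller than $e/(p-1)$.
\end{proof}

\subsection{Galois deformation rings}\label{sec:def}
Fix $\rhobar:G_K\to\GL_2(\F)$, with lifting ring $R^\square$ over $\cO$, and put $R=R^\square/\varpi$. Let $\tau$ be a tame inertial type. Kisin \cite{Kis08} constructed reduced $\cO$-flat quotients of $R^\square$ classifying the potentially crystalline, resp.\ potentially semistable, lifts of type $\tau$ with Hodge--Tate weights $0,1$ at every embedding. We denote their reductions modulo $\varpi$ by $R^\tau$, resp.\ $R^{\tau,\sst}$. The ring $R^\tau$ is zero or of pure dimension $ef+4$. We will use the following results.
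\begin{enumerate}
\item[(D1)] $R^\square$ is versal for $\cX$ at $\rhobar$. Its quotient $R^{\tau,\sst}$ is defined by a closed substack of $\cX$ which is independent of $\rhobar$ and algebraic of finite type over $\F$ \cite[\S\S3.6, 4.8]{EG}.
\item[(D2)] Some $R^\tau$ is nonzero if and only if $\rhobar$ is not tr\`es ramifi\'ee \cite[Lemma A.5]{CEGS2}. Here \emph{tr\`es ramifi\'ee} means a twist of an extension of $1$ by $\overline\varepsilon$ whose class in $K^\times\otimes\F$ has nonzero valuation.
\item[(D3)] There is a closed substack $\cZ^\tau\subset\cR$, algebraic of finite type, whose $\F$-points are the restrictions to $G_\infty$ of the $\rhobar$ with $R^\tau\neq0$. For such $\rhobar$, restriction identifies $R^\tau$ with the quotient of the lifting ring of $\rhobar|_{G_\infty}$ defined by $\cZ^\tau$ (\cite[Theorem 5.1.2, Corollary 5.2.19]{CEGS1}; see also \cite[Theorem 4.5]{BBH}).
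\end{enumerate}

The next lemma compares $G_K$ with $G_\infty$ through a ramification bound, as in \cite{Abr}.

\begin{lemma}\label{lem:ram}
\begin{enumerate}
\item The map $G_\infty/G_\infty^\beta\to G_K/G_K^\beta$ is an isomorphism.
\item The universal representation over $R^\tau$ is trivial on $G_K^\beta$.
\item A class in $H^1(G_K,\F(1))=K^\times\otimes\F$ vanishes on $G_K^\beta$ if and only if its valuation is zero.
\item $\rhobar$ is trivial on $G_K^\beta$ if and only if some $R^\tau$ is nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
The first ramification break of $K_\infty/K$ is $\beta$. So $G_\infty G_K^\beta=G_K$, and the Herbrand function is the identity on $[0,\beta]$. Then $G_\infty\cap G_K^\beta=G_\infty^\beta$ by \cite[Corollaire 3.3.6]{Win}, which proves (1).

Let $L/K$ be a tame extension trivializing $\tau$, and work over a finite coefficient field. The representation over an Artinian quotient of $R^\tau$ is a subquotient of a lattice in a representation which is crystalline over $L$, with weights in $\{0,1\}$. By \cite{Kis06} it comes from a finite flat group scheme over $\cO_L$, killed by $p$. By \cite[Th\'eor\`eme A]{Fon} it is trivial on $G_L^v$ for $v>e(L/K)\beta-1$, hence on $G_K^\beta$. This proves (2).

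The same bound applies to the Kummer classes of units. The class of the chosen uniformizer has break exactly $\beta$. This proves (3). Finally (4) follows from (2), (3) and (D2).
\end{proof}

\section{Models}

\subsection{Lattice chains and Schubert varieties}\label{sec:chains}
A \emph{chain} in a projective $R\pu$-module of rank $2$ is a decreasing sequence of lattices $(\Lambda_i)_{i\in\Z}$ such that $\Lambda_{i+2}=u\Lambda_i$ and each $\ell_i=\Lambda_i/\Lambda_{i+1}$ is an invertible $R$-module. We identify $\ell_i$ with $\ell_{i+2}$ using $u$. The standard chain in $\F\pu^2$ has $\Lambda^\circ_0=\langle\be_1,\be_2\rangle$ and $\Lambda^\circ_1=\langle\be_1,u\be_2\rangle$. Let $\widetilde I$ and $I$ be its stabilizers in the loop groups of $\GL_2$ and $\SL_2$.

The affine flag variety $\Fl=L\SL_2/I$ classifies chains in $R\pu^2$ with $\det\Lambda_0=R\bu$. Representations of $I$ give vector bundles on $\Fl$, which we denote by the same letters. \emph{Weights} refer to the diagonal torus $T\subset\SL_2$, with $\be_1$ of weight $1$. Thus $\ell_1$ has weight $1$, and $\ell_0=\ell_1^{-1}$ has weight $-1$.

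Put $\Delta_i=\det_R(u^{-a}R\bu^2/\Lambda_i)$ for $a\gg0$. Then $\Delta_{i+1}\cong\Delta_i\otimes\ell_i$ and $\Delta_{i+2}\cong\Delta_i$. We call a line bundle \emph{dominant} if it is $\Delta_0^{a}\otimes\Delta_1^{a'}$ with $a,a'\geq0$. On $\Fl^\cJ$ we use this word for external products of such bundles.

Let $L$ be a $T$-stable lattice with $\det L=u^i\fS$, and let $r\geq1$. Define the reduced subvariety
\[
S(L,r)=\{\Lambda\in\Fl:\Lambda_{i+r-1}\subset L\}=\{\Lambda\in\Fl:L\subset\Lambda_{i-r+1}\}.
\]
Let $B(L,r)$ be the variety of sequences of lattices $L=L_0\supset L_1\supset\dots\supset L_r$ in which each $m_a=L_{a-1}/L_a$ is a line bundle. It is a tower of $\bP^1$-bundles. The map $\mu:B(L,r)\to S(L,r)$ given by $(\Lambda_{i+r-1},\Lambda_{i+r})=(L_{r-1},L_r)$ is a translate of a Demazure resolution. By \cite{Fal,PR1}, $S(L,r)$ is normal, $R\mu_*\cO=\cO$, and the ind-scheme $\Fl$ is the union of the increasing sequence $S_r=S(\Lambda^\circ_{1-r},r)$. The canonical bundle of $B(L,r)$ is $\bigotimes_am_a^{-2}$. So duality for $\mu$ shows that $S(L,r)$ is Gorenstein, with
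\begin{equation}\label{eq:omegaS}
\omega_{S(L,r)}\cong\det(L/\Lambda_{i+r})^{-2},
\end{equation}
equivariantly for the stabilizer of $L$ in $L\SL_2$.

\subsection{A union of Schubert varieties}\label{sec:X}
The lattices between $\varphi^*\Lambda_0^\circ$ and $\varphi^*\Lambda_1^\circ$ are $\Sigma_z=\langle\be_1,u^z\be_2\rangle$, for $0\leq z\leq p$. Put
\[
C_z=S(\Sigma_z,e)=\{\Lambda:\Sigma_z\subset\Lambda_{z-e+1}\},\qquad X=\bigcup_{z=0}^pC_z.
\]
All unions have the reduced structure. The group $\widetilde I$ acts on $C_z$ and on $X$ through $\varphi$. Let $s_z^+$ and $s_z^-$ be the sections of $\ell_{z-e+1}$ on $C_z$ given by $\be_1$ and $u^z\be_2$, and let $D_z^\pm$ be their divisors.

\begin{lemma}\label{lem:div}
The divisors $D_z^\pm$ are reduced. The section $s_z^+$ extends by zero to $\bigcup_{z'\geq z}C_{z'}$, and $s_z^-$ extends by zero to $\bigcup_{z'\leq z}C_{z'}$. We have $D_z^+\subset C_{z+1}$ for $z<p$, and $D_z^-\subset C_{z-1}$ for $z>0$.
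\end{lemma}
\begin{proof}
On $B(\Sigma_z,e)$, the map $\Sigma_z\to\ell_{z-e+1}$ is the composite
\[
L_0\to m_1\xrightarrow{u}m_2\xrightarrow{u}\cdots\xrightarrow{u}m_e.
\]
So the pullback of $D_z^\pm$ is the sum of one section of each $\bP^1$-bundle in the tower, and it is reduced. As $C_z$ is normal, $D_z^\pm$ is reduced. On $C_{z'}$ we have $\be_1\in\Lambda_{z-e+2}$ if $z'>z$, and $u^z\be_2\in\Lambda_{z-e+2}$ if $z'<z$. This gives the extensions. The inclusions follow from the definition of $C_{z\pm1}$.
\end{proof}

The lines spanned by $\be_1$ (for $z<p$) and by $u^z\be_2$ (for $z>0$) in $\Sigma_z/u\Sigma_z$ are stable under $\widetilde I$. As representations, they are $\ell_1$ and $\ell_0$ respectively.

Put $D_0=D_0^+$, $D_1=0$, and $D_z=D_z^-$ for $z\geq2$. For a tuple $z\in\{0,\dots,p\}^\cJ$, let $C_z=\prod_jC_{z_j}\subset X^\cJ$, and let $D_z$ be the sum of the pullbacks of the $D_{z_j}$. Write $z\preceq z'$ if for every $j$ we have $z_j=1$, or $z_j=z_j'=0$, or $2\leq z_j\leq z'_j$. This is a partial order, in which the elements of $\{0,p\}^\cJ$ are maximal.

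\begin{lemma}\label{lem:shell}
Refine $\preceq$ to a total order. The scheme theoretic intersection of $C_z$ with the union of the earlier $C_{z'}$ is the reduced divisor $D_z$.
\end{lemma}
\begin{proof}
Moving one coordinate of $z$ a step towards $1$ gives an earlier tuple. So the intersection contains $D_z$, by Lemma \ref{lem:div}. By the same lemma, a local equation of $D_{z_j}$ extends locally to a function on $X$ which vanishes on every $C_{z'_j}$ with $z_j\not\preceq z_j'$. The product of these functions vanishes on all earlier $C_{z'}$, and cuts out $D_z$ on $C_z$.
\end{proof}

\subsection{Moduli of chains}\label{sec:Y}
The tuple $(\val\det\Phi_j)_j$ attached to $M\in\cR(\F)$ is well defined modulo the tuples $(a_j-pa_{j-1})_j$ with $a\in\Z^\cJ$. This divides $\cR(\F)$ into $p^f-1$ classes. In each class choose a representative $\nu=(\nu_j)$ such that
\[
c_j:=\nu_j-e+1\geq p\qquad\text{for all }j.
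\]
We fix one such $\nu$ until the end of Section \ref{sec:geom}. The stacks of Theorem \ref{intro:model} are the disjoint unions over $\nu$ of the stacks $\cY$ and $\cZ$ defined below.

\begin{defn}
Let $\cY^+$ be the stack of $M\in\cR$ with a chain $\Lambda_j$ in each $M_j$, subject to two conditions. First,
\[
\Phi_j(\det\varphi^*\Lambda_{j-1,0})=u^{\nu_j}\det\Lambda_{j,0}.
\]
Second, the chain $\Lambda'_{j,i}=\Phi_j^{-1}(\Lambda_{j,i+\nu_j})$ in $\varphi^*M_{j-1}$ is a point of $X$, in any local trivialization of $\Lambda_{j-1}$.
\end{defn}

Let $\cY_z\subset\cY^+$ be the closed substack corresponding to $C_z$. Its points are those with
\begin{equation}\label{eq:Yz}
\Phi_j(\Sigma_{z_j})\subset\Lambda_{j,z_j+c_j}\qquad\text{for all }j,
\end{equation}
where $\Sigma_{z_j}$ is formed from $\Lambda_{j-1}$. We keep the notation $D_z$ for the corresponding divisor on $\cY_z$. Since $c_j\geq p$, the lattices $\Lambda_{j,0}$ are stable under $\Phi$, of height at most $\max_j\nu_j$. By \S\ref{sec:phi}, $\cY^+$ is algebraic of finite type, and $\pi:\cY^+\to\cR$ is representable and proper. Its image, with the reduced structure, is a closed algebraic substack $\cZ^+$.

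\begin{lemma}\label{lem:chart}
There is a scheme $P$ with smooth surjective maps $\cY^+\leftarrow P\to X^\cJ$, under which $\cY_z$ corresponds to $C_z$. The stack $\cY_z$ is Gorenstein of dimension $ef$. Its dualizing sheaf is the line bundle associated with the $\widetilde I^\cJ$-equivariant bundle $\omega_{C_z}$.
\end{lemma}
\begin{proof}
Let $W$ be the scheme of tuples of matrices $(A_j)$ with $\det A_j\in u^{\nu_j}R\bu^\times$ and $A_j^{-1}\Lambda^\circ_{\bullet+\nu_j}\in X$. It is an $\widetilde I^\cJ$-torsor over $X^\cJ$ for left multiplication. The stack $\cY^+$ is its quotient by the action $(g_jA_j\varphi(g_{j-1})^{-1})_j$.

Let $K_N\subset\widetilde I^\cJ$ be the kernel of reduction modulo $u^N$. For $N$ large and $A\in W(R)$, the map
\[
g\mapsto\big(g_jA_j\varphi(g_{j-1})^{-1}A_j^{-1}\big)_j
\]
is a bijection of $K_N(R)$, because $\varphi$ is contracting (cf.\ \cite[Proposition 2.2]{PR2}). So both actions of $K_N$ are free, with the same quotient $P$. This scheme is a torsor over both $\cY^+$ and $X^\cJ$, under $H=\widetilde I^\cJ/K_N$. The two relative cotangent bundles are both $(\Lie H)^*$ with the coadjoint action, so their determinants cancel in the computation of the dualizing sheaf.
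\end{proof}

We have to discard at most two components of $\cY^+$. Put $b(0)=1$ and $b(p)=2$. Given a tuple $z$, call $j$ \emph{tight} if
\[
z_{j+1}\in\{0,p\}\quad\text{and}\quad z_j+c_j\equiv b(z_{j+1})\pmod 2.
\]
Let $\Theta\subset\{0,p\}^\cJ$ be the set of $z$ for which every $j$ is tight. Such a $z$ is determined by $z_0$. Define
\[
\cY=\bigcup_{z\notin\Theta}\cY_z,
\]
and let $\cZ\subset\cZ^+$ be its image, with the reduced structure.

Let $z\in\Theta$. According as $z_j$ is $0$ or $p$, let $s_j$ be $s_0^+$ or $s_p^-$, extended by zero to $X$. On $\cY^+$ we have maps of line bundles
\begin{equation}\label{eq:theta}
\ell_{b(z_j)}(\Lambda_{j-1})\xrightarrow{s_j}\ell_{z_j-e+1}(\Lambda_j')\xrightarrow{\Phi_j}\ell_{z_j+c_j}(\Lambda_j)=\ell_{b(z_{j+1})}(\Lambda_j).
\end{equation}
Their composite around $\cJ$ is a function $\theta_z$ on $\cY^+$. It vanishes on $\cY_{z'}$ for $z'\neq z$, and its divisor on $\cY_z$ is $D_z$. By Lemma \ref{lem:shell}, we obtain an exact sequence
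\begin{equation}\label{eq:Yplus}
0\to\bigoplus_{z\in\Theta}\cO_{\cY_z}\xrightarrow{(\theta_z)}\cO_{\cY^+}\to\cO_\cY\to0.
\end{equation}

\begin{prop}\label{prop:image}
The $\F$-points of $\cZ$ are the shallow modules in the class of $\nu$.
\end{prop}
\begin{proof}
Choose bases of the $M_j$ in which $\Phi_j$ has a matrix $A_j$ with $\val\det A_j=\nu_j$. Let $(a_j)$ be the real solution of $\nu_j+2a_j=2pa_{j-1}$. For $y\in(0,1)^\cJ$, define valuations with these orthogonal bases by $v_j(\be_1)=a_j+y_j/2$ and $v_j(\be_2)=a_j-y_j/2$. Then each $\det\Phi_j$ is an isometry.

Put $\eta_i(y)=y$ for $i$ odd and $\eta_i(y)=1-y$ for $i$ even. On $\Lambda_i^\circ\setminus\Lambda^\circ_{i+1}$ we have $2v_j=2a_j+i-1+\eta_i(y_j)$. So if $A_j\be_1$, resp.\ $A_j\be_2$, lies in this set, then \eqref{eq:gauge} reads
\[
i+\eta_i(y_j)>c_j+py_{j-1},\qquad\text{resp.}\qquad i+\eta_i(y_j)>c_j-py_{j-1}.
\]
Suppose that $y$ and $z$ satisfy
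\begin{equation}\label{eq:chamber}
|py_{j-1}-z_j|<\eta_{z_j+c_j}(y_j)\qquad\text{for all }j.
\end{equation}
As $\eta_i+\eta_{i+1}=1$, the two inequalities then amount to $A_j\be_1\in\Lambda^\circ_{c_j+z_j}$ and $A_j\be_2\in\Lambda^\circ_{c_j-z_j}$. Thus $(v_j)$ is a gauge if and only if the standard chains satisfy \eqref{eq:Yz}.

We claim that \eqref{eq:chamber} has a solution $y$ exactly when $z\notin\Theta$. Put $\delta_j=|y_j-z_{j+1}/p|$. The left side of \eqref{eq:chamber} is $p\delta_{j-1}$. The right side is $\delta_j$ if $j$ is tight, and otherwise it has a positive limit as $\delta_j\to0$. If every $j$ is tight, the inequalities are contradictory. Otherwise we may assume that $0$ is not tight. Then $\delta_j=(2p)^j\delta$ for $0\leq j<f$ gives a solution, for small $\delta>0$. This proves the claim. By Lemma \ref{lem:gauge}, every point of $\cZ$ is shallow.

Conversely, let $M$ be shallow and in the class of $\nu$. Choose a gauge and orthogonal bases. After multiplying basis vectors by powers of $u$ and permuting them, the gauge has the above form with $y\in[0,1]^\cJ$. The conditions \eqref{eq:gauge} are open, so we may take $y$ general in $(0,1)^\cJ$. The open intervals with center $z_j$ and radius $\eta_{z_j+c_j}(y_j)$, for $0\leq z_j\leq p$, cover all but finitely many points of $[0,p]$. So \eqref{eq:chamber} holds for some $z$. Then $z\notin\Theta$, and $M$ lies in the image of $\cY_z$.
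\end{proof}

\subsection{The main theorem on $\varphi$-modules}
\begin{thm}\label{thm:model}
We have $R\pi_*\cO_\cY=\cO_\cZ$. The stack $\cZ$ is Cohen--Macaulay and seminormal.
\end{thm}

The proof rests on the next two propositions, which we prove in \S\ref{sec:proofs}.

\begin{prop}\label{prop:vanish}
For $q>0$, the functor $R^q\pi_*$ vanishes on $\cO_{\cY^+}$, and on $\cO_{\cY_z}$ and $\omega_{\cY_z}(D_z)$ for every $z$.
\end{prop}

\begin{prop}\label{prop:gen}
The $\cO_{\cZ^+}$-algebra $\pi_*\cO_{\cY^+}$ is generated by the $\theta_z$, for $z\in\Theta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:model}]
By \eqref{eq:Yplus} and Proposition \ref{prop:vanish}, $R\pi_*\cO_\cY$ is concentrated in degree $0$, where it is a quotient of $\pi_*\cO_{\cY^+}$. The $\theta_z$ vanish in this quotient. So $\cO_\cZ\to\pi_*\cO_\cY$ is surjective, by Proposition \ref{prop:gen}. It is injective because $\cZ$ is reduced and $\cY\to\cZ$ is surjective.

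Apply Lemma \ref{lem:shell} to an order in which $\Theta$ comes last. It shows that $\cY$ is built by successively gluing the normal stacks $\cY_z$ along the reduced divisors $D_z$. Hence $\cY$ is seminormal, and so is $\cZ$.

The lemma also shows that $\cO_\cY$ is an iterated extension of the sheaves $\cO_{\cY_z}(-D_z)$, for $z\notin\Theta$. We apply Grothendieck duality on a smooth chart of $\cZ$. The dualizing complex of $\cZ$ is the dual of $R\pi_*\cO_\cY$, so it is an iterated extension of the complexes $R\pi_*\omega_{\cY_z}(D_z)[ef]$. By Proposition \ref{prop:vanish} it is concentrated in one degree. Therefore $\cZ$ is Cohen--Macaulay.
\end{proof}

\section{Cohomology of the models}\label{sec:geom}

\subsection{Amplitude bounds}
For $w\in\Z^a$, write $|w|=\sum_i|w_i|$. A representation of $T^a$ or $I^a$ has \emph{size $\leq c$} if all its weights $w$ satisfy $|w|\leq c$. In particular, it is zero if $c<0$.

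\begin{lemma}\label{lem:amp}
Let $m\in\Z$.
\begin{enumerate}
\item $H^q(S(L,r),\ell_0^m)$ and $H^q(X,\ell_0^m)$ have size $\leq|m|-2q$.
\item If $\Delta$ is dominant and $2q>|m|$, then $H^q(S_r,\ell_0^m\otimes\Delta)=0$.
\item If $\cI$ is the ideal of $S_r$ in $S_{r+1}$ and $2q>|m|+1$, then $H^q(S_{r+1},\ell_0^m\otimes\cI)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $w\in\Z^r$, put $\cO(w)=\bigotimes_am_a^{w_a}$ on $B=B(L,r)$. We first show that
\begin{equation}\label{eq:tower}
H^q(B,\cO(w))\text{ has size }\leq|w|-2q.
\end{equation}
The last step of the tower is the projective bundle of $E=L_{r-1}/uL_{r-1}$. This bundle is filtered by $m_{r-1}$ and $m_{r-1}^{-1}$ if $r>1$, and has weights $\pm1$ if $r=1$. The direct image of $m_r^{a}$ is $\Sym^aE$ for $a\geq0$, zero for $a=-1$, and $(\Sym^{-a-2}E)^*[-1]$ for $a\leq-2$. So \eqref{eq:tower} follows by induction on $r$. Since $\mu^*\ell_0=m_r^{\pm1}$, this proves (1) for $S(L,r)$.

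By Lemma \ref{lem:div}, $\cO_X$ is an iterated extension of $\cO_{C_0}$ and the $\cO_{C_z}(-D_z^-)$ for $z>0$. Each of the latter is $\ell_0^{\pm1}$ twisted by the character of weight $-1$. So the weights of $H^q(X,\ell_0^m)$ are at most $(|m|+1-2q)-1$. Using $C_p$ and the $D_z^+$ instead gives the opposite bound. This proves (1).

For (2), fix $a\leq r$. The bundle $L_0/L_a$ is the quotient of the trivial bundle $V=L_0/u^aL_0$ by $E=L_a/u^aL_0$, and $E$ is filtered by $m_1^{-1},\dots,m_a^{-1}$. Writing $\Gamma^i$ for divided powers, we have an exact complex
\[
0\to\Gamma^aE\to\dots\to\Gamma^iE\otimes{\textstyle\bigwedge^{a-i}}V\to\dots\to{\textstyle\bigwedge^a}V\to\det(L_0/L_a)\to0.
\]
Now $\mu^*\Delta$ is a tensor product of bundles $\det(L_0/L_a)$. So it has a finite left resolution whose $i$-th term is filtered by bundles $\cO(w)$ with $|w|\leq i$. By \eqref{eq:tower}, that term twisted by $\ell_0^m$ has no $H^{q+i}$ when $2q>|m|$. This proves (2).

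For (3), the tower resolving $S_r$ is the divisor $L_1=\Lambda^\circ_{1-r}$ in the tower resolving $S_{r+1}$. Hence $\cI\cong R\mu_*m_1^{-1}$, and \eqref{eq:tower} applies.
\end{proof}

\subsection{Exterior powers of lattices}
We will use \emph{compact} representations, that is, countable inverse limits of finite dimensional algebraic representations of bounded size. The lattices $\Lambda_i$ are examples. Tensor, exterior and divided powers of compact representations are taken over $\F$ and completed.

The cohomology of a compact representation is defined as the inverse limit over its finite dimensional quotients. On $\Fl$ we also take the limit over the $S_r$. These are limits of finite dimensional spaces, so long exact sequences, the K\"unneth formula and the Leray spectral sequence remain valid.

\begin{lemma}\label{lem:wedge}
Let $n\geq0$ and $-n-1\leq m\leq n$. The complex
\[
E(n,i,m)=R\Gamma\big(\Fl,{\textstyle\bigwedge^n}\Lambda_i\otimes\ell_i^m\big)
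\]
is zero if $m<n$, and is $\F[-n]$ if $m=n$. In particular, $R\Gamma(\Fl,\bigwedge^n\Lambda_i\otimes V)=0$ for every compact $V$ of size $<n$.
\end{lemma}
\begin{proof}
Consider the $\bP^1$-bundle on $\Fl$ which remembers only $\Lambda_i$. A cofinal set of Schubert varieties are unions of its fibers, and $\ell_i$ has degree $1$ on the fibers. Pushing forward gives the following statement.
\begin{itemize}
\item[($*$)] For $m<0$, $E(n,i,m)$ is an iterated extension of the $E(n,i,m')[-1]$ with $m'=m+2,m+4,\dots,-m-2$, each occurring once. It is zero for $m=-1$.
\end{itemize}
Together with $R\Gamma(\Fl,\cO)=\F$, this settles $n=0$.

Let $n\geq1$ and argue by induction. The exact sequence
\[
0\to{\textstyle\bigwedge^n}\Lambda_{i+1}\to{\textstyle\bigwedge^n}\Lambda_i\to\ell_i\otimes{\textstyle\bigwedge^{n-1}}\Lambda_{i+1}\to0
\]
gives a triangle
\[
E(n,i+1,-m)\to E(n,i,m)\to E(n-1,i+1,-m-1).
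\]
If $|m|<n$, the third term vanishes for every $i$. So $\bigwedge^n\Lambda_{i+a}\otimes\ell_i^m\to\bigwedge^n\Lambda_i\otimes\ell_i^m$ is an isomorphism on cohomology for every $a\geq0$. Its composite with the projection to any finite dimensional quotient is zero for $a$ large. Therefore $E(n,i,m)=0$.

The cases $m=-n$ and $m=-n-1$ now follow from ($*$). Finally, the triangle and ($*$) give
\[
E(n,i,n)\cong E(n-1,i+1,-n-1)\cong E(n-1,i+1,n-1)[-1]\cong\F[-n].\qedhere
\]
\end{proof}

\subsection{The linear model}\label{sec:linear}
Let $\widehat S_r$ be the projective variety of pairs $(\Lambda,\Lambda')\in S_r^\cJ\times\Fl^\cJ$ such that $\Lambda'_j\in\varphi(g)X$ whenever $\Lambda_{j-1}=g\Lambda^\circ$ with $g\in L\SL_2$. It is a fibration over $S_r^\cJ$ with fiber $X^\cJ$. Let $\widehat S_{r,z}$ be the subfibration with fiber $C_z$, and let $\widehat S$ be the union of the $\widehat S_r$. Representations of $(I\times I)^\cJ$ give bundles on these spaces. In the $j$-th factor $I\times I$, the first copy of $I$ corresponds to $\Lambda'_j$ and the second to $\Lambda_j$.

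\begin{lemma}\label{lem:hat}
Let $E$ be a compact representation of $(I\times I)^\cJ$ of size $\leq c$.
\begin{enumerate}
\item If $\Delta$ is dominant on $S_r^\cJ$ and $2q>c$, then $E\otimes\Delta$ has no $H^q$ on $\widehat S_r$ or on $\widehat S_{r,z}$.
\item If $2q=c$, then $I^\cJ$ acts trivially on $H^q(\widehat S_r,E)$, and restriction from $\widehat S_{r+1}$ is surjective on $H^q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Push forward to $S_r^\cJ$ and use Lemma \ref{lem:amp}(1) with the K\"unneth formula. Since $\varphi$ is the identity on $T$, the $a$-th direct image of $E$ comes from a representation of $I^\cJ$ of size $\leq c-2a$. Then (1) follows from Lemma \ref{lem:amp}(2).

If $2q=c$, Lemma \ref{lem:amp}(1) shows that $T^\cJ$ acts trivially on $H^q$. The root subgroups therefore act trivially too, and together with $T^\cJ$ they topologically generate $I^\cJ$. For the surjectivity, lower $r+1$ to $r$ in one factor at a time. At each step the relevant $H^{q+1}$ vanishes by Lemma \ref{lem:amp}(3), since $2q+2>c+1$.
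\end{proof}

We will repeatedly use the following consequence of these bounds, on $\widehat S$ and on $\Fl^\cJ$.
\begin{itemize}
\item[($\dagger$)] The functor $H^q$ is right exact on representations of size $\leq2q$, and it vanishes on those of size $<2q$.
\end{itemize}

Define a bundle of lattices on $\widehat S$ by
\[
\fh=\bigoplus_j\fh_j,\qquad\fh_j=\{A_j\in\Mat_2(\F\pu):A_j\Lambda'_{j,i}\subset\Lambda_{j,i+\nu_j}\text{ for all }i\}.
\]
Let $Y_r$ and $Y_{r,z}$ be its total spaces over $\widehat S_r$ and $\widehat S_{r,z}$. For $a$ large they map to the affine space $V=u^{-a}\Mat_2(\fS)^\cJ$. The ring $\cO(V)$ is a polynomial ring, graded by $\Z_{\geq0}^\cJ$, and we write $\fm$ for its augmentation ideal. Put
\[
\cA_r=H^0(Y_r,\cO),\qquad Q_r=\cA_r/\fm\cA_r.
\]
The group $L\SL_2^\cJ$ acts on the union of the $Y_r$, sending $(\Lambda_j,\Lambda'_j,A_j)$ to $(g_j\Lambda_j,\varphi(g_{j-1})\Lambda'_j,g_jA_j\varphi(g_{j-1})^{-1})$, and $I^\cJ$ preserves each $Y_r$. Formula \eqref{eq:theta}, with $A_j$ in place of $\Phi_j$, defines invariant functions $\theta_z\in\cA_r$ of degree $(1,\dots,1)$.

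Using the residue and the determinant pairing, we identify the dual of $\Mat_2(\F\pu)$ with $\F\pu^2\otimes_{\F\pu}\F\pu^2$. As a representation of $I\times I$, the annihilator of $\fh_j$ is then
\begin{equation}\label{eq:perp}
\fh_j^\perp=\sum_{i=0,1}\Lambda'_i\otimes_\fS\Lambda_{-i-\nu_j}=(\be_1\otimes\Lambda_{-1-\nu_j})\oplus(\be_2\otimes\Lambda_{-\nu_j}).
\end{equation}
Its weights are $(\pm1,\pm1)$. For $\bn\in\Z_{\geq0}^\cJ$, put $\cK_\bn=\bigotimes_j\bigwedge^{n_j}\fh_j^\perp$. It has size $\leq2|\bn|$.

\begin{prop}\label{prop:koszul}
\begin{enumerate}
\item A dominant line bundle on $S_r^\cJ$ has no higher cohomology on $Y_r$ or on $Y_{r,z}$.
\item The part of $Q_r$ of degree $\bn$ is naturally isomorphic to $H^{|\bn|}(\widehat S_r,\cK_\bn)$. In particular, $I^\cJ$ acts trivially on $Q_r$, and $Q_{r+1}\to Q_r$ is surjective.
\end{enumerate}
\end{prop}
\begin{proof}
We treat $Y_r$; the argument for $Y_{r,z}$ is the same. Let $\Delta$ be dominant, and let $\cN=\fh^\perp/V^\perp$, a vector bundle of finite rank. Then $\bigwedge^i\fh^\perp$ is filtered by the $\bigwedge^aV^\perp\otimes\bigwedge^{i-a}\cN$, in which the first factor is constant. Induction on $i$ and Lemma \ref{lem:hat}(1) show that
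\[
H^q(\widehat S_r,{\textstyle\bigwedge^i}\cN\otimes\Delta)\cong H^q(\widehat S_r,{\textstyle\bigwedge^i}\fh^\perp\otimes\Delta)\quad\text{for }q\geq i,
\]
and that both sides vanish for $q>i$.

The Koszul complex of $\cN$ resolves $\cO_{Y_r}$ on $\widehat S_r\times V$, and its differentials vanish modulo $\fm$. Hence
\[
R\Gamma(Y_r,\Delta)\otimes^{\mathbb L}_{\cO(V)}\F\cong\bigoplus_iR\Gamma(\widehat S_r,{\textstyle\bigwedge^i}\cN\otimes\Delta)[i].
\]
The right side lies in degrees $\leq0$. The graded Nakayama lemma, applied to the highest nonzero cohomology module, gives (1). Taking $H^0$ with $\Delta$ trivial gives the isomorphism in (2). The remaining assertions follow from Lemma \ref{lem:hat}(2).
\end{proof}

\subsection{Generators}
The group $U=(1+u\fS)^\cJ$ acts on $Y_r$ by scaling the matrices $A_j$. It fixes the $\theta_z$, and it acts unipotently on each finite dimensional space $Q_{r,\bn}$.

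\begin{prop}\label{prop:upper}
We have $Q_{r,\bn}=0$ unless all the $n_j$ are equal. If they are all equal to some $n\geq1$, the $U$-coinvariants of $Q_{r,\bn}$ have dimension at most $\#\Theta$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:koszul}, $Q_{r,\bn}$ is a quotient of $H_\bn=H^{|\bn|}(\widehat S,\cK_\bn)$.

\emph{Step 1: the degrees are equal.} By \eqref{eq:perp}, we have equivariant maps
\[
\Gamma^{n_j}\Lambda'_i\otimes{\textstyle\bigwedge^{n_j}}\Lambda_{-i-\nu_j}\to{\textstyle\bigwedge^{n_j}}\fh_j^\perp\qquad(i=0,1).
\]
Their images contain the weight spaces of weights $\pm n_j$ for the first copy of $I$. Take the tensor product over $j$, and sum over the choices $(i_j)\in\{0,1\}^\cJ$. We get a map $\cK'\to\cK_\bn$ whose cokernel has size $<2|\bn|$. By ($\dagger$) it is surjective on $H^{|\bn|}$.

In the Leray spectral sequence of $\cK'$ for $\widehat S\to\Fl^\cJ$, the second page is a sum of terms
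\[
\bigotimes_jH^*\Big(\Fl,{\textstyle\bigwedge^{n_j}}\Lambda_{-i_j-\nu_j}\otimes H^{q_{j+1}}(X,\Gamma^{n_{j+1}}\Lambda'_{i_{j+1}})\Big).
\]
By Lemmas \ref{lem:amp}(1) and \ref{lem:wedge}, such a term vanishes unless $n_j\leq n_{j+1}-2q_{j+1}$ for all $j$. Going around $\cJ$, this forces all the $n_j$ to be equal and all the $q_j$ to be zero. This proves the first assertion.

From now on, assume that $n_j=n\geq1$ for all $j$. We have just seen that the cohomology of $\cK'$ is that of its zeroth direct image. By functoriality, the map
\[
H^{nf}\Big(\Fl^\cJ,\bigotimes_jG_j\Big)\to H_\bn,\qquad G_j=H^0(X,{\textstyle\bigwedge^n}\fh_j^\perp),
\]
is surjective. Here $G_j$ is a representation of $I\times I$. The first copy of $I$ acts through $\varphi$ and corresponds to $\Lambda_{j-1}$, and the second corresponds to $\Lambda_j$.

\emph{Step 2: computation of $G_j$.} On the connected reduced projective variety $X$, the bundle $\bigwedge^n\fh_j^\perp$ is a subbundle of a constant one. Its sections are therefore the constant vectors lying in every fiber. So $G_j=\bigwedge^nN_j$, where $N_j$ is the annihilator of the span of the fibers of $\fh_j$.

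A matrix $A$ in a fiber over $C_z$ has $A\be_1\in\Lambda_{c_j+z}$ and $A\be_2\in\Lambda_{c_j-z}$. So the span is contained in $\{A:A\be_1\in\Lambda_{c_j},\ A\be_2\in\Lambda_{c_j-p}\}$. The span is an $\fS$-module stable under $T\times I$, so it is the direct sum of two columns, each a member of the standard chain. Isomorphisms of chains at points where $s_0^+\neq0$, resp.\ $s_p^-\neq0$, show that the containment is an equality. Thus
\[
N_j=(\be_1\otimes\Lambda_{-c_j})\oplus(\be_2\otimes\Lambda_{p-c_j}).
\]
We call the weight spaces of $G_j$ of weights $\pm n$ for the first copy of $I$ \emph{extreme}. They are $\bigwedge^n\Lambda_{-c_j}$ and $\bigwedge^n\Lambda_{p-c_j}$.

\emph{Step 3: coinvariants.} The ring of symmetric power series in $u_1,\dots,u_n$ acts on $G_j$, and $G_j$ is finite over it. Scaling by $g\in\fS$ acts as $g(u_1)\cdots g(u_n)$. Let $\overline G_j$ be the quotient of $G_j$ by the $n$ elementary symmetric functions. These are linear combinations of the operators $g-1$ with $g=1+\lambda u$, $\lambda\in\F$. By ($\dagger$), the $U$-coinvariants of $Q_{r,\bn}$ are thus a quotient of $H^{nf}(\Fl^\cJ,\bigotimes_j\overline G_j)$.

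Let $\gamma$ lie in the pro-unipotent radical of the first copy of $I$. The diagonal entries of $\varphi(\gamma)$ lie in $1+u\fS$. Its off-diagonal entries send each summand of $N_j$ into $u$ times the other, because
\[
\Lambda_{p-c_j}\subset u\Lambda_{-c_j},\qquad u^p\Lambda_{-c_j}\subset u\Lambda_{p-c_j}.
\]
Hence, for extreme $x\in\overline G_j$, the vector $\gamma x-x$ has no extreme component. Let $G''$ be the span of all these vectors, and let $G'$ be the sum of $G''$ and the extreme weight spaces. Both are stable under $I\times I$. The representations $G''$ and $\overline G_j/G'$ have size $<2n$, and $G'/G''$ is a quotient of
\[
\bigoplus_{z_j\in\{0,p\}}\ell_{b(z_j)}^{\,n}\boxtimes{\textstyle\bigwedge^n}\Lambda_{z_j-c_j}.
\]
By ($\dagger$) and the K\"unneth formula, the dimension to be bounded is at most
\[
\sum_{z\in\{0,p\}^\cJ}\ \prod_j\dim H^n\Big(\Fl,{\textstyle\bigwedge^n}\Lambda_{z_j-c_j}\otimes\ell_{b(z_{j+1})}^{\,n}\Big).
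\]
By Lemma \ref{lem:wedge}, the $j$-th factor is $1$ if $j$ is tight and $0$ otherwise. So the sum is $\#\Theta$.
\end{proof}

\begin{prop}\label{prop:lineargen}
The $\cO(V)$-algebra $\cA_r$ is generated by the $\theta_z$, for $z\in\Theta$.
\end{prop}
\begin{proof}
We argue by induction on the total degree, for all $r$ at once. By Proposition \ref{prop:upper}, we need only show that the $\theta_z^n$ span $Q_{r,\bn}$ when $\bn=(n,\dots,n)$ and $n\geq1$. The transition maps are surjective, so we may take $r$ large. It suffices to show that the $\theta_z^n$ are linearly independent in the $U$-coinvariants. Indeed, they then span the coinvariants, so they generate $Q_{r,\bn}$ under the unipotent action of $U$, and $U$ fixes them.

Suppose therefore that
\begin{equation}\label{eq:relation}
\sum_{z\in\Theta}\lambda_z\theta_z^n\in\fm\cA_r+\sum_{g\in U}(g-1)\cA_{r,\bn},\qquad\lambda_z\in\F.
\end{equation}
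Fix $z\in\Theta$, and write $b_j=b(z_j)$. Let $E$ be the space of tuples $(A_j)$ in which $A_j$ has all entries zero except possibly the entry $(b_{j+1},b_j)$. We will restrict \eqref{eq:relation} to a decreasing sequence of lattices in $E$.

Let $x_0=(\Lambda^\circ,\Lambda')$, where $\Lambda'_j\in C_{z_j}$ is the $T$-fixed point at which $s_j\neq0$. Explicitly, in the tower $B(\Sigma_{z_j},e)$, one multiplies the basis vector defining $s_j$ by $u$ at every step. Let $E_0$ be the intersection of $E$ with the fiber of $\fh$ at $x_0$. On $E_0$, the function $\theta_z$ is the product of the leading coefficients of the $f$ entries, and the other $\theta_{z'}$ vanish.

Let $t_j\in T(\F\pu)$ multiply $\be_{b_{j+1}}$ by $u^{-1}$. Then $t=(t_j)$ acts on $E$ as multiplication by $u^{p-1}$. Put $x_i=t^ix_0$ and $E_i=u^{i(p-1)}E_0$, and take $r$ so large that $x_0,\dots,x_n\in\widehat S_r$. The restriction of $\theta_z$ to $\{x_i\}\times E_i$ is a nonzero polynomial $\theta_{(i)}$ on $E_i$, which vanishes on $E_{i+1}$.

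Every $g\in U$ acts on $E$ in the same way as some $t'\in T(\fS)^\cJ$. To see this, let $t'_j$ multiply $\be_{b_{j+1}}$ by the convergent product $g_j\varphi(g_{j-1})\varphi^2(g_{j-2})\cdots$. The element $t'$ fixes each $x_i$. So for $h\in\cA_{r,\bn}$, the functions $(g-1)h$ and $(t'-1)h$ agree on each $\{x_i\}\times E_i$. The second lies in $\fm\cA_r$ by Proposition \ref{prop:koszul}(2).

By the induction hypothesis, an element of $\fm\cA_r$ of degree $\bn$ is a polynomial of degree $<n$ in the $\theta_{z'}$, with coefficients in $\cO(V)$. Hence \eqref{eq:relation} gives $q_0,\dots,q_{n-1}\in\cO(V)$, independent of $i$, such that
\[
\lambda_z\theta_{(i)}^n=\sum_{a<n}q_a\theta_{(i)}^a\quad\text{on }E_i,\qquad0\leq i\leq n.
\]
We claim that $q_a$ vanishes on $E_{a+1}$. If this holds for the smaller indices, divide the identity for $i=a$ by $\theta_{(a)}^a$ and restrict it to $E_{a+1}$; this gives the claim for $a$. The identity for $i=n$ now reads $\lambda_z\theta_{(n)}^n=0$. So $\lambda_z=0$.
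\end{proof}

\subsection{Proofs of Propositions \ref{prop:vanish} and \ref{prop:gen}}\label{sec:proofs}
On $Y_r$, each $\det A_j$ is divisible by $u^{\nu_j}$. Let $Y_r^\circ$ be the open subscheme where the coefficients of $u^{\nu_j}$ are invertible, and define $Y_{r,z}^\circ$ in the same way. These are preimages of a principal open subset of $V$. They map to the affine scheme $V^\circ\subset V$ defined by $\det A_j\in u^{\nu_j}R\bu^\times$. On $Y_r^\circ$ we have $A_j\Lambda'_{j,i}=\Lambda_{j,i+\nu_j}$. So taking $\Phi_j=A_j$ defines a map $Y_r^\circ\to\cY^+$, which lies over $V^\circ\to\cR$.

\begin{lemma}\label{lem:transfer}
Let $\cF$ be a line bundle on $\cY^+$, resp.\ on $\cY_z$. Suppose that its pullback to $Y_r^\circ$, resp.\ $Y_{r,z}^\circ$, has no higher cohomology for any $r$. Then $R^q\pi_*\cF=0$ for $q>0$.
\end{lemma}
\begin{proof}
We treat $\cY^+$; the other case is identical. Let $Z\to\cZ^+$ be a smooth map from an affine scheme of finite type, and put $Y=\cY^+\times_{\cZ^+}Z$. Define
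\[
Z'=V^\circ\times_\cR Z,\qquad Y'=Y_r^\circ\times_\cR Z.
\]
The scheme $Z'$ is affine. It is flat over the closed subscheme $V^\circ\times_\cR\cZ^+$ of $V^\circ$, through which $Y_r^\circ$ factors. By flat base change, $\cF$ has no higher cohomology on $Y'$.

Let $Z_m=\Spec S$ be an infinitesimal neighborhood of a closed point of $Z$, and let $Y_{(m)}=Y\times_ZZ_m$. We claim that for $r$ and $V$ large, the inclusions of $Z_m$ and $Y_{(m)}$ lift compatibly to $Z'$ and $Y'$.

First, a $\varphi$-module of rank one has at most one tuple of lattices $(L_j)$ with $\Phi_j(\varphi^*L_{j-1})=u^{\nu_j}L_j$. Indeed, two such tuples differ locally by $g_j\in R\pu^\times$ with $g_j/\varphi^f(g_j)\in R\bu^\times$. So $g_j$ has valuation zero at every point, and it is uniquely the product of a unit of $R\bu$ and an element $g_j^-\in1+u^{-1}\mathrm{Nil}(R)[u^{-1}]$. Then $g_j^-=\varphi^f(g_j^-)$, whence $g_j^-=1$. The stack of such lattices thus maps to the stack of $\varphi$-modules of rank one by a proper monomorphism, that is, by a closed immersion. As $\cZ^+$ is reduced, the determinant of its universal $\varphi$-module has such lattices.

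The ring $S\pu$ is local, so the $M_j$ are free over $Z_m$. Choose bases whose determinants generate the $L_j$. The Frobenius matrices then give a point of $V^\circ(S)$ for $V$ large, and hence a lift $Z_m\to Z'$. By the uniqueness of the $L_j$, the universal chains on $Y_{(m)}$ define a map to $\Fl^\cJ$. It factors through some $S_r^\cJ$, as $Y_{(m)}$ is quasi-compact. This proves the claim.

For $q>0$, the restriction $H^q(Y,\cF)\to H^q(Y_{(m)},\cF)$ factors through $H^q(Y',\cF)=0$. By the theorem on formal functions, $H^q(Y,\cF)$ has zero completion at every closed point. So it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
Keep the notation of the last proof. Let $H=H^0(Y,\cO)$, a finite $\cO(Z)$-algebra, and let $H'$ be the subalgebra generated by the $\theta_z$. By Proposition \ref{prop:lineargen} and flat base change, $H^0(Y',\cO)$ is generated by the $\theta_z$ over $\cO(Z')$. Pulling back along the lifts of $Y_{(m)}$ and $Z_m$, we see that every element of $H$ agrees on $Y_{(m)}$ with an element of $H'$.

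Let $\mathfrak n$ be the ideal of the chosen closed point. By the theorem on formal functions, the kernel of $H\to H^0(Y_{(m)},\cO)$ lies in $\mathfrak nH$ for $m$ large. So $H=H'+\mathfrak nH$ for every $\mathfrak n$, and $H=H'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
For the structure sheaves, combine Proposition \ref{prop:koszul}(1) with Lemma \ref{lem:transfer}.

It remains to treat $\omega_{\cY_z}(D_z)$. We compute its pullback to $Y^\circ_{r,z}$, ignoring line bundles pulled back from $V^\circ$, which do not affect vanishing. Put $i_j=z_j+c_j$. By Lemma \ref{lem:chart} and \eqref{eq:omegaS}, $\omega_{\cY_z}$ pulls back to
\[
\bigotimes_j\det\big(A_j\Sigma_{z_j}/\Lambda_{j,z_j+e+\nu_j}\big)^{-2}.
\]
Choose large constant lattices $L,L'$ such that
\[
L'\supset A_j\varphi^*L\supset A_j\Sigma_{z_j}\supset\Lambda_{j,z_j+e+\nu_j}.
\]
The total quotient has determinant $\Delta_{i_j+1}(\Lambda_j)$. The first quotient is pulled back from $V^\circ$. The second has determinant $\Delta_0^p\ell_0^{z_j}=\Delta_0^{p-z_j}\Delta_1^{z_j}$, formed from $\Lambda_{j-1}$. Also, by \S\ref{sec:X},
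\[
\cO(D^\pm_{z_j})=\ell_0(\Lambda_{j-1})^{\pm1}\otimes\ell_{i_j}(\Lambda_j).
\]
So the pullback of $\omega_{\cY_z}(D_z)$ comes from $S_r^\cJ$, and its $j$-th factor is
\[
\Delta_0^{2p-w(z_{j+1})}\Delta_1^{w(z_{j+1})}\otimes
\begin{cases}\Delta_0^{-1}\Delta_1^{-1}&\text{if }z_j\neq1,\\ \Delta_{i_j+1}^{-2}&\text{if }z_j=1,\end{cases}
\]
where $w(0)=1$, $w(1)=2$, and $w(a)=2a-1$ for $a\geq2$.

This factor is dominant unless $z_j=1$ and one of the following holds: $z_{j+1}=0$ and $i_j$ is even, or $z_{j+1}=p$ and $i_j$ is odd. If no $j$ is of this kind, we conclude by Proposition \ref{prop:koszul}(1) and Lemma \ref{lem:transfer}.

Suppose that some $j$ is of this kind. Since $\Sigma_0=\varphi^*\Lambda_0$ and $\Sigma_p=\varphi^*\Lambda_1$, the conditions defining $\cY_z$ involve the chain $\Lambda_j$ only through $\Lambda_{j,i_j}$. So $\cY_z\to\cR$ factors through the $\bP^1$-bundle which forgets $\Lambda_{j,i_j+1}$. The degree of $\omega_{\cY_z}(D_z)$ on its fibers is the exponent of $\Delta_{i_j+1}$, which is $-1$. Hence all the direct images vanish.
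\end{proof}

\section{The reduced Emerton--Gee stack}

In this section, $\cZ$ denotes the disjoint union over $\nu$ of the stacks of \S\ref{sec:Y}. Its points are all the shallow modules. We fix $\rhobar$ and use the notation of \S\ref{sec:def}.

\subsection{The potentially Barsotti--Tate locus}
Let $R^\sh$ be the reduced quotient of $R$ with spectrum $\bigcup_\tau\Spec R^\tau$, where $\tau$ runs over the finitely many tame types.

\begin{prop}\label{prop:sh}
The ring $R^\sh$ is either zero, or Cohen--Macaulay and seminormal of dimension $ef+4$.
\end{prop}
\begin{proof}
Assume that $R^\sh\neq0$. By Lemma \ref{lem:ram}, restriction to $G_\infty$ is a bijection from the representations with some $R^\tau\neq0$ to the shallow modules. By (D3) and Proposition \ref{prop:image}, $\cZ$ is therefore the reduced union of the $\cZ^\tau$. Moreover $\rhobar|_{G_\infty}$ lies on $\cZ^\tau$ exactly when $R^\tau\neq0$.

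Let $S$ be the pro-Artinian lifting ring of $\rhobar|_{G_\infty}$ over $\F$. The universal representation over $R^\sh$ factors through $G_K/G_K^\beta$, which is a quotient of $G_\infty$. Its matrix entries generate $R^\sh$ topologically. So $S\to R^\sh$ is surjective. By (D3), $R^\sh$ is then the quotient of $S$ defined by the reduced union of the $\cZ^\tau$. It is thus a versal ring of $\cZ$, and Theorem \ref{thm:model} applies.
\end{proof}

\subsection{The Steinberg locus}
We use the moduli space of stable lines, as in \cite{Kis09,Sno}. There are at most two characters $\overline\chi$ such that $\rhobar$ is an extension of $\overline\chi$ by $\overline\chi\,\overline\varepsilon$. Since $p$ is odd, each has a unique lift $\chi$ to $R^\square$ with $\chi^2\varepsilon=\det\rho$, where $\rho$ is the universal lift. Consider the closed subscheme of $\bP^1_{R^\square}$ on which $\chi|_{I_K}$ is the Teichm\"uller lift and $G_K$ acts on the tautological line $\cO(-1)$ by $\chi\varepsilon$. These subschemes are disjoint for distinct $\overline\chi$. Let $\cL_\cO$ be their union, and let $\cL\subset\bP^1_R$ be its special fiber.

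A deformation of a closed point of $\cL_\cO$ over a ring $A$ consists of a line, an unramified character, and a cocycle in $Z^1(G_K,A(1))$. Since $H^2(G_K,\cO(1))=\cO$ is free, $Z^1(G_K,\cO(1))$ is free and commutes with base change. Its rank is $ef+2$, by the Euler characteristic formula. Thus the completed local rings of $\cL_\cO$ at closed points are power series rings over $\cO$ in $ef+4$ variables.

The $\overline\Q_p$-points of $\cL_\cO$ give tame twists of semistable representations with weights $0,1$. Conversely, every potentially semistable lift with these weights and tame type which is not potentially crystalline arises from such a point. As $\cL_\cO$ is flat over $\cO$ and proper over $R^\square$, we obtain an equality of sets
\begin{equation}\label{eq:union}
\bigcup_\tau\Spec R^{\tau,\sst}=\Spec R^\sh\cup\mathrm{im}(\cL\to\Spec R).
\end{equation}
By (D2), this set is nonempty for every $\rhobar$. So $\cX_\red$ is the reduced union of the substacks in (D1). Hence the reduced quotient $\overline R$ of $R$ with spectrum \eqref{eq:union} is a versal ring of $\cX_\red$ at $\rhobar$.

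Choose $\gamma\in G_K^\beta$ on which the mod $p$ Kummer cocycle of a uniformizer is nonzero. On $\cL$, the endomorphism $\rho(\gamma)-1$ is given by a map $\cO(1)\to\cO(-1)$. Let $\cD$ be its zero locus. By Lemma \ref{lem:ram}(3), $\cD$ is defined in each completed local ring by the vanishing of the valuation of the Kummer class. So $\cD$ is a regular divisor, and $\cO_\cL(-\cD)\cong\cO_\cL(2)$.

Over $\cO$, the same condition defines a formally smooth quotient of the completed local ring, whose $\overline\Q_p$-points are tame twists of crystalline representations. Hence $\cD$ maps to $\Spec R^\sh$.

\begin{lemma}\label{lem:st}
The $R$-module $N=H^0(\cL,\cO_\cL(-\cD))$ is generated by the entries of $\rho(\gamma)-1$. It is either zero, or Cohen--Macaulay of dimension $ef+4$.
\end{lemma}
\begin{proof}
Each of the at most two disjoint pieces of $\cL$ is cut out in $\bP^1_R$ by equations of degree $\leq1$. So if $\cI$ is the ideal of $\cL$, then $\cI(2)$ is globally generated, and $H^1(\bP^1_R,\cI(2))=0$. Therefore $H^0(\bP_R^1,\cO(2))\to N$ is surjective. This is the first assertion.

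We also have $H^1(\cL,\cO(2))=0$. The scheme $\cL$ is regular, of dimension $ef+4$ at its closed points. By duality, it remains to show that $H^1(\cL,\omega_\cL(-2))=0$. If $\rhobar$ is not scalar, then $\cL$ is finite over $R$ and this is clear.

If $\rhobar$ is scalar and $\cL$ is nonempty, then $\overline\varepsilon=1$ and the closed fiber of $\cL\to\Spec R$ is $\bP^1$. By the description of deformations above, its normal bundle is $\cO\oplus\cO(-2)^{ef+2}$. So $\omega_\cL(-2)$ has degree $2ef\geq0$ on it. The top cohomology $H^1$ commutes with base change, so it vanishes.
\end{proof}

\begin{thm}\label{thm:main}
The stack $\cX_\red$ is Cohen--Macaulay and seminormal.
\end{thm}
\begin{proof}
Let $J$ be the kernel of $\overline R\to R^\sh$. By \eqref{eq:union}, and because $\overline R$ is reduced, $J$ embeds in $H^0(\cL,\cO)$. Its image lies in $N$, since $\cD$ maps to $\Spec R^\sh$. By Lemma \ref{lem:ram}(2), $J$ contains the entries of $\rho(\gamma)-1$. So $J\cong N$ by Lemma \ref{lem:st}, and we have an exact sequence
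\[
0\to N\to\overline R\to R^\sh\to0.
\]
By Proposition \ref{prop:sh} and Lemma \ref{lem:st}, each outer term is zero or Cohen--Macaulay of dimension $ef+4$. Hence $\overline R$ is Cohen--Macaulay.

The same sequence identifies $\overline R$ with the fiber product
\[
R^\sh\times_{H^0(\cD,\cO)}H^0(\cL,\cO)
\]
of two seminormal rings over a reduced ring. Hence $\overline R$ is seminormal.
\end{proof}

\subsection{Intersections of components}
\begin{cor}\label{cor:meet}
Let $\cX'$ and $\cX''$ be the reduced unions of two complementary sets of irreducible components of $\cX_\red$. Then $\cX'\cap\cX''$ is reduced, and is either empty or of pure codimension one. Any two components containing $\rhobar$ are joined by a chain of components containing $\rhobar$, in which consecutive members meet in codimension one at $\rhobar$.
\end{cor}
\begin{proof}
On a smooth affine chart $\Spec S$, let $I'$ and $I''$ be the ideals of $\cX'$ and $\cX''$. Then $S$ is the ring of pairs in $S/I'\times S/I''$ which agree modulo $I'+I''$. Suppose that $a^2\in I'+I''$. The square and the cube of $(a,0)$ lie in $S$. By seminormality $(a,0)$ lies in $S$, so $a\in I'+I''$. Thus the intersection is reduced.

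At a generic point of the intersection, the local ring of $S$ has disconnected punctured spectrum. By Hartshorne's connectedness theorem \cite{Har}, its depth is at most one. As it is Cohen--Macaulay, its dimension is one.

For the last assertion, take for $\cX'$ the union of the components that can be reached by such a chain from a given component containing $\rhobar$. If $\cX''$ contained $\rhobar$, one of its components would meet a component of $\cX'$ in codimension one at $\rhobar$. This contradicts the definition of $\cX'$.
\end{proof}

\begin{thebibliography}{GKKSW}

\bibitem[Abr]{Abr} V.~Abrashkin, \emph{Group schemes of period $p>2$}, Proc. Lond. Math. Soc. \textbf{101} (2010).

\bibitem[BBH+]{BBH} R.~Bellovin, N.~Borade, A.~Hilado, K.~Kansal, H.~Lee, B.~Levin, D.~Savitt and H.~Wiersema, \emph{Irregular loci in the Emerton--Gee stack for $\GL_2$}, arXiv:2309.13665.

\bibitem[CEGS1]{CEGS1} A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{Local geometry of moduli stacks of two-dimensional Galois representations}, arXiv:2207.14337.

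\bibitem[CEGS2]{CEGS2} A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{Components of moduli stacks of two-dimensional Galois representations}, arXiv:2207.05237.

\bibitem[CEGS3]{CEGS3} A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{The geometric Breuil--M\'ezard conjecture for two-dimensional potentially Barsotti--Tate Galois representations}, arXiv:2207.05235.

\bibitem[EG21]{EGim} M.~Emerton and T.~Gee, \emph{``Scheme-theoretic images'' of morphisms of stacks}, Algebr. Geom. \textbf{8} (2021).

\bibitem[EG23]{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Annals of Mathematics Studies \textbf{215}, Princeton University Press, 2023.

\bibitem[EGH]{EGH} M.~Emerton, T.~Gee and E.~Hellmann, \emph{An introduction to the categorical $p$-adic Langlands program}, arXiv:2210.01404.

\bibitem[Fal]{Fal} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. \textbf{5} (2003).

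\bibitem[Fon]{Fon} J.-M.~Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. \textbf{81} (1985).

\bibitem[G\"or]{Gor} U.~G\"ortz, \emph{On the flatness of models of certain Shimura varieties of PEL-type}, Math. Ann. \textbf{321} (2001).

\bibitem[GT]{GT} S.~Greco and C.~Traverso, \emph{On seminormal schemes}, Compositio Math. \textbf{40} (1980).

\bibitem[GKKSW]{GKKSW} A.~Guzman, K.~Kansal, I.~Kountouridis, B.~Savoie and X.~Wang, \emph{Smoothness of components of the Emerton--Gee stack for $\GL_2$}, arXiv:2209.09439.

\bibitem[Har]{Har} R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962).

\bibitem[HSY]{HSY} X.~He, F.~Schremmer and Q.~Yu, \emph{Cohen--Macaulayness of local models via shellability of the admissible set}, arXiv:2603.05875.

\bibitem[Hel]{Hel} E.~Hellmann, \emph{On the structure of some moduli spaces of finite flat group schemes}, Mosc. Math. J. \textbf{9} (2009).

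\bibitem[Kan]{Kan} K.~Kansal, \emph{Codimension one intersections between components of the Emerton--Gee stack for $\GL_2$}, arXiv:2210.05002.

\bibitem[KLS]{KLS} K.~Kansal, B.~Levin and D.~Savitt, \emph{Towards mod $p$ local-global compatibility for partial weight one Hilbert modular forms}, arXiv:2612.24728.

\bibitem[KS]{KS} K.~Kansal and B.~Savoie, \emph{Non-generic components of the Emerton--Gee stack for $\GL_2$}, arXiv:2407.07883.

\bibitem[Kis06]{Kis06} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006.

\bibitem[Kis08]{Kis08} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[Kis09]{Kis09} M.~Kisin, \emph{Modularity of $2$-adic Barsotti--Tate representations}, Invent. Math. \textbf{178} (2009).

\bibitem[LMM]{LMM} B.~V.~Le Hung, A.~M\'ezard and S.~Morra, \emph{Local model theory for non-generic tame potentially Barsotti--Tate deformation rings}, arXiv:2311.16617.

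\bibitem[PR08]{PR1} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008).

\bibitem[PR09]{PR2} G.~Pappas and M.~Rapoport, \emph{$\Phi$-modules and coefficient spaces}, Mosc. Math. J. \textbf{9} (2009).

\bibitem[Sno]{Sno} A.~Snowden, \emph{Singularities of ordinary deformation rings}, Math. Z. \textbf{288} (2018).

\bibitem[Swa]{Swan} R.~G.~Swan, \emph{On seminormality}, J. Algebra \textbf{67} (1980).

\bibitem[Wey]{Wey} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics \textbf{149}, Cambridge University Press, 2003.

\bibitem[Win]{Win} J.-P.~Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{16} (1983).

\end{thebibliography}
\end{document}
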